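# The Oka principle for stratified fibre bundles without critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Forstnerič's Oka principle, with approximation and jet interpolation, for sections of stratified fibre bundles with CAP fibres over reduced Stein spaces. We lift a continuous section to a graph in $X\times\mathbb R^n$, where it can be approximated by holomorphic sections. The graph is the zero set of an explicit plurisubharmonic function on $X\times\mathbb C^n$ that is convex in the second variable. This lets us reach the slice $X\times\{0\}$ without crossing a critical point. The proof uses no Morse theory, handles or $\bar\partial$-estimates, and quotes no result of Oka theory.

## 1. Introduction

Complex spaces are paracompact, and reduced unless stated otherwise. A *holomorphic submersion* $\pi:Z\to X$ is a map locally isomorphic to a projection $U\times B\to U$, with $U\subset X$ and $B\subset\mathbb C^p$ open. We call the projection to $B$ a *fibre coordinate*. The submersion is a *stratified fibre bundle* if there are closed subvarieties $X=X_0\supset\dots\supset X_m=\emptyset$ such that each $X_k\setminus X_{k+1}$ is a manifold over which $\pi$ is locally trivial.

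Let $Q\subset\mathbb C^n$ be the cube $|\operatorname{Re}z_j|,|\operatorname{Im}z_j|\le1$. A *special convex set* is a set
$$\{z\in Q:\operatorname{Im}z_n\le h(z_1,\dots,z_{n-1},\operatorname{Re}z_n)\},$$
where $h$ is continuous and concave with values in $(-1,1)$. A manifold $Y$ has *CAP* if, for all $n$, every holomorphic map to $Y$ from a neighbourhood of such a set is a uniform limit on that set of maps holomorphic near $Q$.

**Theorem** (Forstnerič [F10, Theorem 1.4]). *Let $X$ be a Stein space and $\pi:Z\to X$ a holomorphic submersion. Suppose that $X$ is exhausted by relatively compact open sets over each of which $\pi$ is a stratified fibre bundle with CAP fibres. Let $d$ be a distance function on $Z$, $K\subset X$ a compact $\mathcal O(X)$-convex set, $X'\subset X$ a closed subvariety, and $\varepsilon>0$.*

**(A)** *Every continuous section is homotopic to a holomorphic section.*

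**(B)** *Let $f$ be a continuous section that is holomorphic near $K$ and has holomorphic restriction to $X'$. There is a homotopy of sections $f_t$, fixed on $X'$, from $f_0=f$ to a holomorphic section $f_1$. All $f_t$ are holomorphic on one neighbourhood of $K$, and $d(f_t,f)<\varepsilon$ on $K$.*

**(C)** *If $f$ is holomorphic near $K\cup X'$ and $\ell\in\mathbb N$, the $f_t$ in (B) can be chosen holomorphic on one neighbourhood of $X'$ and equal to $f$ to order $\ell$ along $X'$.*

**(D)** *A homotopy of sections between two holomorphic sections can be deformed, with fixed ends, to a homotopy of holomorphic sections. If the homotopy is fixed on $X'$, the deformation can be chosen fixed on $X'$.*

### Known proofs

The theorem extends results of Oka, Grauert and Gromov [Gro]. For bundles over Stein manifolds it was proved in [F05, F06], and a fully parametric version is in [F09]. I know of two methods of proof.

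The standard method is that of [F10] and [F17, §§5.7–5.13]. It follows Henkin and Leiterer [HL] in exhausting each stratum by sublevel sets of plurisubharmonic Morse functions. Regular levels are crossed by convex bumps. At a critical level one attaches a totally real handle, applies a Mergelyan theorem on it, and constructs another plurisubharmonic function in order to resume the bumps.

The other method is Gromov's induction over Cartan strings [Gro, FP], put in abstract form by Studer [St]; see also [Ku]. It avoids Morse theory. However, it needs complexes of multi-parameter homotopies, with parametric approximation and gluing, even to produce one section.

### What is new

The new ingredient is Proposition 6, which shows that **the noncritical, nonparametric case is enough**.

To see the idea, take $X\subset\mathbb C^N$ and $K=X'=\emptyset$. Regard a continuous section as defined on the totally real set $\{y=\bar x\}\subset X\times\mathbb C^N$. On compact parts of this set it can be approximated by holomorphic sections $F(x,y)$. The function $|y-\bar x|^2$ is plurisubharmonic and has no critical points off its zero set, whatever the topology of $X$. Bumps therefore lead from $F$ to a section $G$ defined as far as $y=0$, and $G(x,(1-t)\bar x)$ is the desired homotopy. To accommodate $K$, $X'$ and the strata, we replace $|y-\bar x|^2$ by the defect in a Fenchel–Young inequality.

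| The standard proof uses | This proof uses |
|---|---|
| Morse theory, handles, Mergelyan approximation on handles, and a construction to pass critical levels | Inequality (5) and Weierstrass approximation |
| A global homotopy updated at every bump | One explicit homotopy per stratum |
| Sup-norm $\bar\partial$-estimates on Cartan pairs | Laurent decomposition |
| Siu's theorem and its extension to $K\cup X'$ | Lemma 1, proved directly |

Everything beyond the classical facts (F1)–(F3) below is proved here. I do not treat the separate theorems of [F10] on general parameter spaces and on sprays.

The supporting lemmas adapt known ideas:

- Lemma 1 is a version of Poletsky's theorem [Po], proved by patching in the manner of Demailly [De] and combined with the Docquier–Grauert retraction. For complexified real parameters, as in Lemma 2, compare [FW].
- Lemma 4 uses Oka's device of lifting to a polydisc. Its fixed point argument is a form of the splitting lemma of [F06, F07]. It appears as "center gluing" in [ADGWX, §2], where it is credited to [OAI].
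- Lemma 5 is Grauert's bump method with gluing of sprays, as in [Gro, HL, F06].
- Linear interpolation of defining functions, induction over strata, and the deduction of (D) from (B) are as in [F05, F10].

## 2. Classical facts and conventions

We write psh for plurisubharmonic. All $\mathcal O(X)$-convex sets are compact. Let $X$ be a Stein space.

**(F1)** We use Cartan's Theorems A and B and the following standard facts [GR].

- Holomorphic functions extend from closed complex subspaces of $X$, reduced or not. From a reduced subspace, a sequence tending to $0$ locally uniformly extends to such a sequence, by the open mapping theorem.
- A holomorphic subbundle of a vector bundle on $X$ has a holomorphic complement.
- Let $\mathcal J$ be a coherent ideal sheaf. A section of $\mathcal J$ near an $\mathcal O(X)$-convex set is a uniform limit there of elements of $\mathcal J(X)$ (Oka–Weil). Locally uniform limits of sections of $\mathcal J$ are sections of $\mathcal J$.

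**(F2)** An $\mathcal O(X)$-convex set has arbitrarily small $\mathcal O(X)$-convex neighbourhoods. It also has arbitrarily small open neighbourhoods that are embedded as closed subvarieties of an open polydisc by a holomorphic map $X\to\mathbb C^N$. These are Stein [GR].

**(F3)** (Narasimhan [Na].) A complex space with a continuous strongly psh exhaustion function is Stein. A Stein space has a smooth such function. On a Stein space, the holomorphic hull of a compact set equals its hull with respect to continuous psh functions.

Let $K$ be $\mathcal O(X)$-convex. We need two elementary remarks.

**(R1)** If $C$ is compact and disjoint from $K$, there is a holomorphic map $X\to\mathbb C^N$ whose norm is as small as we like on $K$ and as large as we like on $C$. Take high powers of finitely many separating functions.

**(R2)** If $L\supset K$ is $\mathcal O(X)$-convex and $M$ is a closed subvariety, then $K\cup(L\cap M)$ is $\mathcal O(X)$-convex. Indeed, a point $p\in L\setminus(K\cup M)$ is separated from it by $gh^k$ for large $k$, where $g|_M=0$ and $g(p)=h(p)=1>\max_K|h|$.

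In §§3–5, $\pi:Z\to X$ is any holomorphic submersion over a Stein space. We fix a closed complex subspace $W\subset X$, possibly nonreduced, with ideal sheaf $\mathcal J$. We also fix a holomorphic section $\sigma:W\to Z$.

A section is **admissible** if it is continuous and equals $\sigma$ at the points of $W$ in its domain. It is **good** on an open set if it is holomorphic there and restricts to $\sigma$ on the complex space $W$. In a fibre coordinate this is a congruence modulo $\mathcal J$, so locally uniform limits of good sections are good.

We use the same terms for $Z\times\mathbb C^n\to X\times\mathbb C^n$ and $W\times\mathbb C^n$. Sections of this submersion are written as maps $F(x,w)\in\pi^{-1}(x)$.

## 3. Approximation near a compact set

This section does not use CAP.

Let $f$ be a continuous section over a compact set $E$. A **tube** around $f$ consists of three holomorphic maps:

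- a map $e$ from a neighbourhood of $f(E)$ to some $\mathbb C^m$;
- a map $P$ from that neighbourhood to the linear projections of $\mathbb C^m$;
- a map $r$ to $Z$ from a neighbourhood of the graph of $e\circ f$ in $X\times\mathbb C^m$, with $\pi(r(x,y))=x$.

We require
$$y-e(r(x,y))\in\operatorname{im}P(r(x,y)),\qquad r\big(\pi(z),\,e(z)+P(z)v\big)=z, \tag{1}$$
the second condition for $z$ near $f(E)$ and small $v\in\mathbb C^m$.

Suppose that $f$ and another section $g$ are continuous near a compact set $E'\subset E$, and that $g$ is close to $f$ on $E'$. Near $E'$ they are joined by the **segment**
$$[f,g]_t(x)=r\big(x,\,(1-t)e(f(x))+t\,e(g(x))\big),\qquad 0\le t\le1 .$$
It stays close to $f$. It is admissible if $f$ and $g$ are, and good wherever both are.

**Lemma 1.** *Let $f$ be a continuous section over an $\mathcal O(X)$-convex set $E$. Suppose that each point of $E$ has a compact neighbourhood $D$ such that $f(E\cap D)$ lies in a chart with fibre coordinate $\zeta$, and $\zeta\circ f$ is a uniform limit on $E\cap D$ of maps holomorphic on $X$. Then $f$ has a tube.*

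*Proof.* We first find a Stein neighbourhood of $f(E)$. Choose finitely many such $D_j,\zeta_j$, and smooth functions $\chi_j:X\to[0,1]$ supported in $\operatorname{int}D_j$, with $\max_j\chi_j=1$ near $E$. For $z$ in the $j$-th chart over $E\cap D_j$, put
$$\delta_j(z)=|\zeta_j(z)-\zeta_j(f(\pi z))|.$$

Take a small compact neighbourhood $N$ of $f(E)$. Then $N\cap\pi^{-1}(D_j)$ lies in the $j$-th chart. Changes of fibre coordinate are locally Lipschitz, so $\delta_i\le C_0\delta_j$ on $N$ over $E\cap D_i\cap D_j$, for some constant $C_0$. Also, $\delta_j$ has a positive lower bound on $\partial N$ over $E\cap D_j$.

Given $\epsilon>0$, choose $f_j$ holomorphic on $X$ with $|f_j-\zeta_j\circ f|<\epsilon$ on $E\cap D_j$. Set
$$u_j=\log\big(|\zeta_j-f_j\circ\pi|^2+\epsilon^2\big).$$
Over $E\cap D_j$ we have
$$|u_j-\log(\delta_j^2+\epsilon^2)|\le\log3 .\tag{2}$$
Hence $|u_i-u_j|<C$ on $N$ over $E\cap D_i\cap D_j$, with $C$ independent of $\epsilon$.

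Choose a smooth function $\tau$ on $X$, independent of $\epsilon$, such that every $\tau+C\chi_j$ is strongly psh. Then $v_j=u_j+(\tau+C\chi_j)\circ\pi$ is strongly psh, as one sees in the coordinates $(x,\zeta_j-f_j(x))$. By (2), for small $\epsilon$ there is a number $b$ such that, for all $j$ and over $E\cap D_j$,
$$v_j<b\ \text{ on } f(E),\qquad v_j>b\ \text{ on }\partial N .$$

By compactness, $E$ has a Stein neighbourhood $U$ on which $\max\chi_j=1$, and such that the inequalities $|u_i-u_j|<C$ on $N$ and $v_j>b$ on $\partial N$ hold with $U$ in place of $E$. On $N\cap\pi^{-1}(U)$ put
$$v(z)=\max\{v_j(z):\pi(z)\in D_j\}.$$
Over a point of $\partial D_j$ we have $v_j<v_i$ for any $i$ with $\chi_i=1$ at that point. So $v$ is locally a maximum of finitely many smooth strongly psh functions.

Let $\rho$ be a smooth psh exhaustion of $U$. The set
$$\Omega=\{z\in\operatorname{int}N:\pi(z)\in U,\ v(z)<b\}$$
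contains $f(E)$ and has the strongly psh exhaustion $\rho\circ\pi-\log(b-v)$. It is Stein by (F3).

Apply (F2) to the hull of $f(E)$ in $\Omega$. After shrinking the Stein set $\Omega$, we get a holomorphic embedding $e:\Omega\to\mathbb C^m$. By (F1) there are projections $P(z)$, holomorphic in $z$, whose kernels are the images under $de$ of the tangent spaces to the fibres of $\pi$.

Consider the map $(z,a)\mapsto(\pi(z),e(z)+a)$ from the vector bundle $\operatorname{im}P$ to $X\times\mathbb C^m$. It is locally biholomorphic along the zero section, by the inverse function theorem with parameter $x\in X$. It is injective on the compact set $f(E)\times\{0\}$, hence biholomorphic near that set. Let $r$ be the first component of its inverse. ∎

The next lemma serves both to make continuous sections holomorphic and to extend sections from subvarieties. The case $n=0$ is allowed.

**Lemma 2.** *Let $E\subset X\times\mathbb R^n$ be compact, and let $f$ be an admissible section over $E$. Suppose that each slice $E_u=\{x:(x,u)\in E\}$ is $\mathcal O(X)$-convex and has the form $K_u\cup(E_u\cap W)$, where $K_u$ is $\mathcal O(X)$-convex and $f(\cdot,u)|_{K_u}$ extends to a good section near $K_u$.*

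*Then $f$ has a tube, and $f$ is a uniform limit on $E$ of sections that are good near $E$ in $X\times\mathbb C^n$.*

*Proof.* First, $E$ is $\mathcal O(X\times\mathbb C^n)$-convex. Points with $w\notin\mathbb R^n$ are separated from $E$ by the functions $\exp(\pm iw_j)$. A point $(x_0,u)\notin E$ with $u$ real is separated by $h(x)\exp(-k\sum_j(w_j-u_j)^2)$, where $|h(x_0)|>1>\max_{E_u}|h|$ and $k$ is large.

In the rest of the proof, regard $f$ and $\sigma$ as taking values in $Z\times\mathbb C^n$.

*Claim. If $e$ is a holomorphic function near $f(E)$, then $e\circ f$ is a uniform limit on $E$ of functions that are holomorphic near $E$ and restrict to $e\circ\sigma$ on $W\times\mathbb C^n$.*

On a small Stein neighbourhood of $E$, extend $e\circ\sigma$ to a holomorphic function $v_0$. Put $v=e\circ f-v_0$. The function $v(\cdot,u)$ vanishes on $E_u\cap W$, and on $K_u$ it agrees with a section of $\mathcal J$ defined near $K_u$. Given $\epsilon>0$, Oka–Weil yields $g_u\in\mathcal J(X)$ with $|v(\cdot,u)-g_u|<\epsilon$ on $E_u$.

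By compactness, $|v(\cdot,u')-g_u|<\epsilon$ on $E_{u'}$ for all $u'$ near $u$. A finite partition of unity $\lambda_i$ on the projection of $E$ to $\mathbb R^n$ therefore gives
$$\Big|v(x,u)-\sum_i\lambda_i(u)g_{u_i}(x)\Big|<\epsilon\quad\text{on }E.$$
Approximate the $\lambda_i$ by polynomials and add $v_0$. This proves the claim.

The hypotheses of the lemma pass to $E\cap(D'\times D'')$, where $D'$ is $\mathcal O(X)$-convex and $D''$ is a closed ball. Apply the claim on small sets of this form to the components of a fibre coordinate, and then apply Oka–Weil. This verifies the hypothesis of Lemma 1 over $X\times\mathbb C^n$, so $f$ has a tube $(e,P,r)$.

Finally, apply the claim to the components of $e$, obtaining $v_k\to e\circ f$. For large $k$, the sections $p\mapsto r(p,v_k(p))$ are good near $E$, and they converge to $f$ on $E$. ∎

## 4. Noncritical extension

We first pass from special convex sets to arbitrary ones.

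**Lemma 3.** *Let $Y$ have CAP, and let $C\subset C'\subset\mathbb C^n$ be compact, with $C$ convex. Every holomorphic map $f$ from a neighbourhood of $C$ to $Y$ is a uniform limit on $C$ of maps holomorphic near $C'$.*

*Proof.* We may assume that $0\in C$ and that $C'$ lies in the cube. Let $f$ be holomorphic on the $3\delta$-neighbourhood of $C$. For small $\kappa>0$, the set
$$S=\{(z,w)\in Q\subset\mathbb C^{n+1}:\operatorname{Im}w\le-\kappa\operatorname{dist}(z,C)\}$$
is special convex. Put $\lambda(w)=\log(\epsilon+iw)/\log\epsilon$. This is holomorphic near $S$, and $\lambda(0)=1$.

As $\epsilon\to0$, the distance from $\lambda(w)$ to $[0,1]$ tends to $0$ uniformly on $S$. Moreover, $\lambda(w)\to0$ uniformly on the part of $S$ where $\operatorname{dist}(z,C)\ge\delta$. So for small $\epsilon$, the point $\lambda(w)z$ is within $2\delta$ of $C$ for all $(z,w)\in S$. Apply CAP to $f(\lambda(w)z)$ and set $w=0$. ∎

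**Lemma 4.** *Let $E$ be $\mathcal O(X)$-convex, $M\subset X$ a closed subvariety, and $h\in\mathcal O(X)$. Put*
$$E_-=E\cap\{|h|\le1\},\qquad E_+=E\cap\{|h|\ge1\}.$$
*Let $U$ be an open neighbourhood of $E_-\cap E_+$ and $\Delta\subset\mathbb C^m$ an open ball centred at $0$. Let $c_k:(U\cap M)\times\Delta\to\mathbb C^m$ be holomorphic maps tending uniformly to $0$.*

*Then there are open sets $U_\pm\supset E_\pm$ with $U_-\cap U_+\subset U$ and, for large $k$, holomorphic maps $a_k^\pm:U_\pm\to\Delta$ tending uniformly to $0$, such that*
$$a_k^-(x)=a_k^+(x)+c_k(x,a_k^+(x))\qquad\text{on }U_-\cap U_+\cap M.$$

*Proof.* For small $\delta>0$, (F2) gives a neighbourhood $\Pi$ of $E$, with a closed embedding $\iota$ into a polydisc $D$, such that $\Pi'=\Pi\cap\{1-2\delta<|h|<1+2\delta\}$ lies in $U$. Then $(h,\iota)$ embeds $\Pi'\cap M$ as a closed subvariety of
$$\Omega=\{1-2\delta<|z|<1+2\delta\}\times D.$$
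By (F1), extend the $c_k$ to $\Omega\times\Delta$ so that they tend to $0$ locally uniformly.

Choose an open polydisc $D'\Subset D$ containing $\iota(E)$, and put
$$\Omega_-=\{|z|<1+\delta\}\times D',\qquad \Omega_+=\{|z|>1-\delta\}\times D'.$$
Laurent decomposition in $z$ writes each bounded holomorphic map $u:\Omega_-\cap\Omega_+\to\mathbb C^m$ as $R_-u-R_+u$, with $R_\pm u$ holomorphic on $\Omega_\pm$. The linear operators $R_\pm$ are bounded in the sup norm. Indeed, Cauchy's formula bounds $R_-u$ for $|z|\le1$ and $R_+u$ for $|z|\ge1$, and the identity $u=R_-u-R_+u$ gives the remaining bounds.

Fix a closed ball about $0$ in $H^\infty(\Omega_-\cap\Omega_+)^m$ on which $R_\pm u$ take values in $\frac12\Delta$. By the Cauchy estimates, $u\mapsto c_k(\cdot,R_+u)$ is a contraction of this ball for large $k$. Its fixed point $u_k$ tends to $0$. Take $U_\pm=\Pi\cap(h,\iota)^{-1}(\Omega_\pm)$ and $a_k^\pm=(R_\pm u_k)\circ(h,\iota)$. ∎

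Call $p$ a **free point** of a subvariety $M$ if $p\notin W$, $M$ is smooth near $p$, and $Z|_M$ is trivial near $p$ with a CAP fibre.

**Lemma 5.** *Let $K\subset L$ be $\mathcal O(X)$-convex and let $M$ be a closed subvariety. Write*
$$A(\varphi)=K\cup\{p\in L\cap M:\varphi(p)\le0\}.$$
*Let $\varphi_0,\varphi_1$ be smooth strongly psh functions on $X$ that are negative on $K$, and put $\varphi_s=(1-s)\varphi_0+s\varphi_1$ for $s\in[0,1]$. Suppose that every point $p$ of*
$$T=\{p\in L\cap M:\varphi_1(p)\le0\le\varphi_0(p)\}$$
*is a free point of $M$ lying in $\operatorname{int}L$, and that $d(\varphi_s|_M)(p)\neq0$ whenever $\varphi_s(p)=0$.*

*Then every section good near $A(\varphi_0)$ is a uniform limit on $A(\varphi_0)\cap A(\varphi_1)$ of sections good near $A(\varphi_1)$.*

*Proof.* Every $A(\varphi_s)$ contains $A(\varphi_0)\cap A(\varphi_1)$. By compactness of $[0,1]$, it suffices to pass from $A(\varphi_s)$ to $A(\varphi_{s'})$ when $s<s'$ are both close to a given $s_0$. Put $\varphi=\varphi_{s_0}$ and $\Sigma=T\cap\{\varphi=0\}$.

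*Step 1: reduction to one bump.* Let $p\in\Sigma$. Take the Levi polynomial of $\varphi|_M$ at $p$ as the first coordinate on $M$. Then $\varphi|_M$ equals $\operatorname{Re}z_1$ plus its Levi form plus $o(|z|^2)$. So $\varphi$ has positive definite real Hessian on a small closed coordinate ball $B\subset M$ centred at $p$. We choose $B\subset\operatorname{int}L\setminus K$ so small that $Z|_M$ is trivial near $B$ and some $g\in\mathcal J(X)$ has no zero on $B$. Let $B^\circ$ be the interior of $B$ in $M$.

Adding a small bump function at $p$ to $\varphi$ gives a psh function that is positive at $p$ and nonpositive on $A(\varphi)\setminus B^\circ$. By (F3) there is $h\in\mathcal O(X)$ with
$$|h(p)|>1,\qquad |h|<1\ \text{ on }A(\varphi)\setminus B^\circ .$$
Choose a smooth $\chi\ge0$ with compact support in $\{|h|>1\}$ and $\chi(p)>1$.

Select finitely many of these data $(B_i,g_i,h_i,\chi_i)$, $1\le i\le l$, with $\sum\chi_i>1$ on $\Sigma$. Put
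$$\rho_j=\varphi_s-c(\chi_1+\dots+\chi_j),\qquad 0\le j\le l .$$
Fix $c>0$ so small that the following hold for all $s$ near $s_0$ and all $i,j$:

- $\rho_j$ is psh on $X$, so that $A(\rho_j)$ is $\mathcal O(X)$-convex by (F3) and (R2);
- $\rho_j$ is convex on $B_i$;
- $|h_i|<1$ on $A(\rho_j)\setminus B_i^\circ$.

If $s<s'$ are close enough to $s_0$, then $A(\varphi_{s'})\subset A(\rho_l)$. Indeed, a point of $A(\varphi_{s'})\setminus A(\varphi_s)$ lies in $T$, and $\varphi$ and $\varphi_s$ are close to $0$ there. It is therefore close to $\Sigma$, and $\rho_l<\varphi_s-c<0$ at that point.

Since $\rho_0=\varphi_s$, it remains to approximate a section $f$ good near $A=A(\rho_{j-1})$, uniformly on $A$, by sections good near $E=A(\rho_j)$. Drop the index from $B_j,g_j,h_j$. In the notation of Lemma 4,
$$E_-\subset A,\qquad E_+\subset B^\circ,\qquad A\cap B\text{ is convex}.$$

*Step 2: crossing the bump.* By Lemma 2, $f|_A$ has a tube $(e,P,r)$. Put
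$$y(x,t)=e(f(x))+g(x)t,\qquad F(x,t)=r(x,y(x,t)),$$
for $x$ near $A$ in $X$ and $t$ near a small closed ball $\overline\Delta\subset\mathbb C^m$ centred at $0$.

Let $V$ be a small convex open neighbourhood of $A\cap B$ in $M$. By Lemma 3 and the triviality of $Z|_M$ near $B$, there are holomorphic maps $G_k(x,t)\in\pi^{-1}(x)$ on $(B^\circ\cup V)\times\Delta$ that converge to $F$ uniformly on $V\times\Delta$.

By (1), the small vector $v=y-e(F)$ satisfies $P(F)v=v$. Hence
$$c_k=\frac{e(G_k)+P(G_k)v-y}{g}$$
tends to $0$ uniformly on $V\times\Delta$. By (1) again,
$$F(x,t+c_k(x,t))=G_k(x,t).\tag{3}$$

Since $E_-\cap E_+\subset V$, Lemma 4 gives maps $a_k^\pm$ on sets $U_\pm$. Shrink these sets so that $F$ is defined over $U_-$, $U_+\cap M\subset B^\circ$, and $U_+\cap W=\emptyset$. Consider the sections
$$F(x,a_k^-(x))\ \text{ on }U_-,\qquad G_k(x,a_k^+(x))\ \text{ on }U_+\cap M.$$
The first is good because $g\in\mathcal J(X)$. By (3), they agree where both are defined. They therefore give continuous sections $f_k$ over $E$, and $f_k\to f$ uniformly on $A$.

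They also give a holomorphic section $\sigma_k$ over the subspace $W'\subset U_-\cup U_+$ defined by $\mathcal J\cap\mathcal J_M$, where $\mathcal J_M$ is the ideal sheaf of $M$. This is because $W'$ coincides with $M$ in $U_+$. Apply Lemma 2 in a Stein neighbourhood of $E$, with $n=0$, $K_0=E_-$, and $(W',\sigma_k)$ in place of $(W,\sigma)$. It approximates $f_k$ on $E$ by sections that are holomorphic near $E$ in $X$ and equal to $\sigma_k$ on $W'$. These sections restrict to $\sigma$ on $W$, so they are good. ∎

## 5. From continuous to holomorphic sections

A **$(K,\varepsilon)$-homotopy** is a homotopy of admissible sections $f_t$, all good on one neighbourhood of $K$, with $d(f_t,f_0)<\varepsilon$ on $K$.

If $f_0$ is admissible on $X$, it is enough to construct such a homotopy near a compact set $E\supset K$. It is made global, without change near $E$, by the formula
$$f_{t\chi(x)}(x),\tag{4}$$
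where $\chi$ is a cutoff function equal to $1$ near $E$ with compact support in the domain of the homotopy.

**Proposition 6.** *Let $M'\subset M$ be closed subvarieties such that $M'$ contains the points of $W$ and every point of $M\setminus M'$ is a free point of $M$. Let $K,L,L'$ be $\mathcal O(X)$-convex, with $K\subset L\subset\operatorname{int}L'$. Let $f$ be an admissible section over $X$ that is good near $K'=K\cup(L'\cap M')$.*

*Then for every $\varepsilon>0$ there is a $(K,\varepsilon)$-homotopy, stationary outside a compact set, from $f$ to a section that is good near $E=K\cup(L\cap M)$.*

*Proof. Step 1: lifting to a graph.* By (R1) there is a holomorphic map $\xi:X\to\mathbb C^N$ such that $|\xi|<1$ on $K'$ and $f$ is good near $L'\cap\{|\xi|\le1\}$. After appending a small multiple of a map from (F2), we may assume that $\xi$ is injective on $L'$.

Put $n=2N$, and identify $u'+iu''\in\mathbb C^N$ with $(u',u'')\in\mathbb R^n$. Define a continuous map $\psi:X\to\mathbb R^n$ by
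$$\psi=0\ \text{ where }|\xi|\le1,\qquad \psi=(1-1/|\xi|)\,\xi\ \text{ where }|\xi|\ge1 .$$
Let $\Gamma=\{(x,\psi(x)):x\in L'\}$.

The slice $\Gamma_0=L'\cap\{|\xi|\le1\}$ is $\mathcal O(X)$-convex, and $f$ is good near it. Every other slice is empty or a single point outside $W$, and a local holomorphic section passes through each point of $Z$. So Lemma 2 applies on $\Gamma$ to the section $(x,w)\mapsto f(x)$. It gives a tube, and a section $F$ that is good on an open set $O\supset\Gamma$ in $X\times\mathbb C^n$ and as close to $f$ on $\Gamma$ as we like.

*Step 2: an equation for the graph.* For $w=(w',w'')\in\mathbb C^N\times\mathbb C^N$ put $y=w'-iw''$. Define
$$a(x)=\max(|\xi(x)|-1,\,0),\qquad q(x,w)=|y|+\tfrac12|y|^2+|\operatorname{Im}w|^2-\operatorname{Re}\sum_j\xi_j(x)y_j .$$
The function $\frac12a^2$ is a convex function of $\xi$. The function $q$ is a convex function of $w$ plus a pluriharmonic term that is real linear in $w$. Thus both are psh, and $q$ is convex in $w$. Since $|y|^2+|\operatorname{Im}w|^2$ is positive definite, $q\to\infty$ as $|w|\to\infty$, uniformly for $x\in L'$.

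From $\operatorname{Re}\sum\xi_jy_j\le|\xi||y|\le(1+a)|y|$ we get
$$\tfrac12a^2+q\ \ge\ \tfrac12(a-|y|)^2+|\operatorname{Im}w|^2\ \ge\ 0.\tag{5}$$
For real $w$ we have $|y|=|w|$, and $\operatorname{Re}\sum\xi_jy_j$ is the Euclidean inner product of $\xi$ and $w$. So the left side of (5) vanishes exactly when $w$ is real, has length $a$, and is a nonnegative multiple of $\xi$. That is, it vanishes exactly when $w=\psi(x)$.

In particular $q(x,\psi(x))\le0=q(x,0)$. By convexity,
$$q(x,t\psi(x))\le0\qquad(0\le t\le1).\tag{6}$$

*Step 3: noncritical extension.* Make the following choices in order:

- a number $\eta>0$ such that $\{(x,w):x\in L',\ \frac12a^2+q\le2\eta\}\subset O$;
- by (R1), a holomorphic map $\omega$ on $X$ with $|\omega|^2<\eta$ on $L$ and $|\omega|^2>\frac12a^2$ on $\partial L'$;
- a closed ball $\Lambda\subset\mathbb C^n$ centred at $0$ and containing $\psi(L')$, with $q>\eta$ on $L'\times\partial\Lambda$.

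Set
$$\varphi_0=q+\tfrac12a^2-2\eta,\qquad \varphi_1=q+|\omega|^2-\eta .$$
By Step 2 and these choices:

- (a) $\varphi_0>0$ on $(L'\times\Lambda)\setminus O$;
- (b) $\varphi_0<0$ on $\Gamma$;
- (c) $\varphi_1(x,t\psi(x))<0$ for $x\in L$ and $0\le t\le1$;
- (d) $\varphi_1>0$ on $L'\times\partial\Lambda$;
- (e) $\varphi_1-\varphi_0$ depends only on $x$, and is positive on $K'\cup\partial L'$.

Now mollify the two convex functions of Step 2, and add to $q$ a small multiple of $\tau(x)+|w|^2$, with $\tau$ smooth and strongly psh on $X$. This makes $\varphi_0$ and $\varphi_1$ smooth and strongly psh, and keeps them convex in $w$. Their difference still depends only on $x$. The inequalities in (a)–(e) persist, since they are strict and hold on compact sets.

We apply Lemma 5 in $X\times\mathbb C^n$ to the sets $K\times\{0\}\subset L'\times\Lambda$ and the subvariety $M\times\mathbb C^n$. Since $\psi=0$ on $K$, both functions are negative on $K\times\{0\}$ by (b) and (c).

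Let $(x,w)\in T$, so that $\varphi_1\le0\le\varphi_0$ at this point. By (d) and (e), we have $w\in\operatorname{int}\Lambda$ and $x\in(M\setminus M')\cap\operatorname{int}L'$. Thus $(x,w)$ is a free point in the interior of $L'\times\Lambda$. Moreover, $\varphi_1\le\varphi_0$ on all of $\{x\}\times\mathbb C^n$, so (b) gives $\varphi_s(x,\psi(x))<0$ for every $s$. *A smooth convex function that takes a negative value has no critical point on its zero set.* Hence $d_w\varphi_s(x,w)\ne0$ whenever $\varphi_s(x,w)=0$. The hypotheses of Lemma 5 hold.

By (a), $F$ is good near $A(\varphi_0)$. We obtain a section $G$, good near $A(\varphi_1)$, that approximates $F$ on $A(\varphi_0)\cap A(\varphi_1)$. By (b) and (c), this intersection contains $(x,\psi(x))$ for all $x\in E$. By (c), $A(\varphi_1)$ contains $(x,t\psi(x))$ for all $x\in E$ and $t\in[0,1]$.

*Step 4: the homotopy.* For $x$ near $E$, follow the path
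$$[f,G]_t(x,\psi(x))\qquad\text{and then the path}\qquad G\big(x,(1-t)\psi(x)\big).$$
This is a homotopy of admissible sections from $f$ to $G(\cdot,0)$, which is good near $E$.

Near $K$ we have $\psi=0$. There the first path consists of good sections close to $f$, and the second is constant. If the approximations are close enough, we have a $(K,\varepsilon)$-homotopy near $E$. Make it global by (4). ∎

## 6. Proof of the theorem

After adding a complete distance function to $d$, we may assume that $d$ is complete. For (B), let $W=X'$. For (C), let $W$ be defined by $\mathcal J_{X'}^{\ell+1}$. In both cases put $\sigma=f|_W$. Then $f$ is admissible, and good near $K$.

**Induction over strata.** Let $L\supset K$ be $\mathcal O(X)$-convex. We claim that there is a $(K,\varepsilon)$-homotopy from $f$ to a section good near $L$.

Work in a Stein neighbourhood $X_0$ of $L$ over which $\pi$ is a stratified bundle with CAP fibres, with stratification $X_0\supset\dots\supset X_m=\emptyset$. Put $M_k=X_k\cup(X'\cap X_0)$. Every point of $M_k\setminus M_{k+1}$ is a free point of $M_k$. Choose $\mathcal O(X_0)$-convex sets $L=L_0,L_1,\dots,L_m$ with $L_k\subset\operatorname{int}L_{k+1}$.

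Lemma 2 with $n=0$, followed by a segment and (4), deforms $f$ to a section good near $K\cup(L_m\cap M_m)$. For $k=m-1,\dots,0$, apply Proposition 6 with
$$(M,M',L,L')=(M_k,M_{k+1},L_k,L_{k+1}).$$
The last section is good near $L$. Take each of these $m+1$ deformations to be a $(K,\varepsilon/(m+1))$-homotopy. They are stationary outside a compact subset of $X_0$, so they extend to $X$. This proves the claim.

**Proof of (A) and (B).** Exhaust $X$ by $\mathcal O(X)$-convex sets $K=K_0,K_1,\dots$ with $K_j\subset\operatorname{int}K_{j+1}$. The claim gives successive $(K_j,2^{-j-2}\varepsilon)$-homotopies, the $j$-th ending in a section good near $K_{j+1}$. Run the $j$-th on the interval $[1-2^{-j},1-2^{-j-1}]$.

As $t\to1$, the sections converge locally uniformly to a section $f_1$ that is good on $X$. We obtain a $(K,\varepsilon/2)$-homotopy $H$ from $f$ to $f_1$. This proves (B). Part (A) is the case $K=X'=\emptyset$.

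**Proof of (C).** Both ends of $H$ are good near $K\cup X'$. It remains to give the intermediate sections this property. Reparametrize so that $H_t$ is independent of $t$ on $[0,\delta]$ and on $[1-\delta,1]$, for some $\delta>0$.

Let $L\supset K$ be $\mathcal O(X)$-convex and put $E=K\cup(L\cap X')$. Lemma 2, with $n=1$ and $K_u=K$, approximates $H$ on $E\times[0,1]$ by a good section $F$. Let $\chi(x)$ be a cutoff function equal to $1$ near $E$ and supported where $F$ is close to $H$ for all $t$. Let $\theta(t)$ be a cutoff function equal to $1$ on $[\delta,1-\delta]$ and to $0$ near $0$ and $1$. Put
$$H'(x,t)=[H,F]_{\chi(x)\theta(t)}(x,t),$$
and $H'=H$ outside the support of $\chi$.

This is a homotopy of admissible sections with the same ends as $H$, again stationary near the ends. It is as close to $H$ as we like, uniformly on $X\times[0,1]$. All $H'_t$ are good on one neighbourhood of $E$: for each $t$, either $\theta(t)=1$, or $H_t$ is one of the two ends.

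Replace $K$ by an $\mathcal O(X)$-convex neighbourhood of $E$ inside that neighbourhood, and repeat. Let the sets $L$ exhaust $X$, and let the errors have sum less than $\varepsilon/2$. The homotopies converge uniformly. The limit consists of sections good on the union of the interiors of the successive sets $K$, which is a neighbourhood of the original $K\cup X'$. This proves (C).

**Proof of (D).** Let $f_t$ be the given homotopy, fixed on $X'$, which may be empty. Let $\vartheta:\mathbb C\to[0,1]$ be a retraction. The submersion $Z\times\mathbb C\to X\times\mathbb C$ satisfies the hypotheses of the theorem. Its section $(x,w)\mapsto f_{\vartheta(w)}(x)$ is holomorphic on the subvariety
$$(X\times\{0,1\})\cup(X'\times\mathbb C),$$
because there it agrees locally with $f_0(x)$ or $f_1(x)$. Apply (B) with this subvariety, and restrict the resulting homotopy to $X\times[0,1]$. ∎

## References

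[ADGWX] S. An, Y.-H. Du, B. Guo, P.-C. Wang, S.-Y. Xie, *A local approximation characterization of Oka manifolds*, arXiv:2610.10475.

[De] J.-P. Demailly, *Cohomology of $q$-convex spaces in top degrees*, Math. Z. 204 (1990).

[F05] F. Forstnerič, *Extending holomorphic mappings from subvarieties in Stein manifolds*, Ann. Inst. Fourier 55 (2005).

[F06] F. Forstnerič, *Runge approximation on convex sets implies the Oka property*, Ann. of Math. 163 (2006).

[F07] F. Forstnerič, *Manifolds of holomorphic mappings from strongly pseudoconvex domains*, Asian J. Math. 11 (2007).

[F09] F. Forstnerič, *Oka manifolds*, C. R. Math. Acad. Sci. Paris 347 (2009).

[F10] F. Forstnerič, *The Oka principle for sections of stratified fiber bundles*, Pure Appl. Math. Q. 6 (2010), 843–874; arXiv:0705.0591.

[F17] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.

[FP] F. Forstnerič, J. Prezelj, *Oka's principle for holomorphic submersions with sprays*, Math. Ann. 322 (2002).

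[FW] F. Forstnerič, E. F. Wold, *Fibrations and Stein neighborhoods*, Proc. Amer. Math. Soc. 138 (2010).

[GR] H. Grauert, R. Remmert, *Theory of Stein Spaces*, Springer, 1979.

[Gro] M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989).

[HL] G. Henkin, J. Leiterer, *The Oka–Grauert principle without induction over the base dimension*, Math. Ann. 311 (1998).

[Ku] Y. Kusakabe, *Elliptic characterization and unification of Oka maps*, Math. Z. 298 (2021).

[Na] R. Narasimhan, *The Levi problem for complex spaces* I, II, Math. Ann. 142 (1961) and 146 (1962).

[OAI] OpenAI, *Every complex K3 surface is Oka*, preprint, 2026.

[Po] E. A. Poletsky, *Stein neighborhoods of graphs of holomorphic mappings*, J. Reine Angew. Math. 684 (2013).

[St] L. Studer, *A homotopy theorem for Oka theory*, Math. Ann. 378 (2020).
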